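\documentclass[pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\np}{\nabla_{\perp}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tV}{\tilde{V}}

\begin{document}

\title{Wavenumber Selection for Arbitrary Steady Patterns in
Rayleigh-B\'enard Convection with a Two-Dimensional Ramp}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Steady Rayleigh-B\'enard convection in a region enclosed by a smooth ramp in plate separation is studied analytically from the three-dimensional Boussinesq equations with rigid plates. The bulk control parameter $\epsilon_0$ is small, the region and the ramp have size of order $\epsilon_0^{-1/2}$, and the ramp leads into an unbounded subcritical layer. We prove that the ramp selects the wavenumber of every steady pattern, for any Prandtl number and any ramp shape, with the mean flow and the large scale counterflow fully retained. Take any window of the size of the cell, and any sector of roll orientations, in which convection is developed. The mean wavenumber measured there differs from $k_c$ by $O(\epsilon_0^{3/4})$, and by $O(\epsilon_0)$ if the amplitude is everywhere $O(\epsilon_0^{1/2})$. The band available without a ramp has width of order $\epsilon_0^{1/2}$. No planform, symmetry or stability is assumed, and defects are allowed. The proof shows that a phase current is conserved along each straight line through the pattern and must therefore vanish. Simulations had suggested that large scale flows do not cause the shift to subcritical wavenumbers reported for radial ramps. In the limit considered here no steady Boussinesq flow shows such a shift.
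\end{abstract}

\maketitle

\section{Introduction}

A fluid layer heated from below between rigid plates begins to convect at the Rayleigh number $R_c\approx1708$, with wavenumber $k_c\approx3.117$. For $\epsilon=(R-R_c)/R_c>0$ an infinite layer supports rolls in a band of wavenumbers of width proportional to $\epsilon^{1/2}$~\cite{CH}. The band collapses when the convecting region is joined to a subcritical one by a gradual ramp. For rolls parallel to a one-dimensional ramp, multiple scale theory~\cite{KBBC,PZ,BC} gives the bulk wavenumber
\begin{equation}
k_s=\tilde k_c+\alpha\epsilon_0,\qquad \tilde k_c=k_c, \label{eq:ks}
\end{equation}
where $\epsilon_0$ is the bulk value of $\epsilon$ and $\alpha$ depends on the ramp and on the Prandtl number $\sigma$.

Experiments with a radial ramp did not follow Eq.~(\ref{eq:ks})~\cite{Bajaj}. The mean wavenumber extrapolated to $\tilde k_c=2.97$, and near onset the local wavenumber ranged from about 2.6 at the center to about 3.6 at the foot of the ramp. Paul, Cross and Fischer~\cite{PCF,PCCFG} examined two possible causes, the mean flow driven by amplitude gradients and the counterflow driven by the sloping plate. They used simulations of a smaller cell, two-dimensional simulations, and an amplitude equation estimate for straight rolls. The mean flow accounted for the compression of the rolls away from threshold. Neither flow produced the shift near threshold. This left open whether another steady pattern, or another effect contained in the Boussinesq equations, could produce it.

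Other work on selection assumes a planform or treats a model equation. Cross, Daniels, Hohenberg and Siggia found by asymptotic analysis that sidewalls confine parallel rolls to a band of width $O(\epsilon)$~\cite{CDHS}. Slowly varying geometries, and simple two-dimensional planforms on straight ramps, have been treated with amplitude equations~\cite{KE,MN,Hoyle}. The closest rigorous result that we know is due to Scheel and Weinburd~\cite{SW}. They construct stripes with a band of width $O(\epsilon)$ at a parameter jump in the one-dimensional Swift-Hohenberg equation; see also Ref.~\cite{MS}, and Ref.~\cite{Goh} for a recent survey of ramps. These constructions treat the coordinate normal to the ramp as a time variable. This is not available for a general pattern inside a closed ramp.

Here we prove a selection theorem for all steady solutions of the three-dimensional equations. It applies to curved rolls, targets, cellular patterns and patterns with defects, and it controls the local wavenumber as well as the mean.

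Several ingredients have known origins. The cancellation in the interaction of two critical modes is a quantitative form of that found by Schl\"uter, Lortz and Busse~\cite{SLB}. It leads to a nonlocal equation of the type derived formally in Refs.~\cite{SH,Cross80}, for which we need an error bound valid for every steady state. We use exponential weights in the manner of Agmon~\cite{Agmon}, a multiplier argument of Morawetz type~\cite{Morawetz}, and the idea that a degenerate set of resonances yields extra conservation laws~\cite{ZS}.

\section{Large Scale Flows}
\label{sec:lsf}

Let $x\in\mathbb{R}^2$ be the horizontal position and let $\delta$ be a small parameter. The plates and the Rayleigh number are given by
\begin{equation}
z_\pm(x)=\pm\tfrac12+\delta^2\eta_\pm(\delta x),\qquad
\lambda\equiv R^{1/2}=\lambda_c(1-\delta^2),\qquad \lambda_c=R_c^{1/2}, \label{eq:geom}
\end{equation}
where $\eta_\pm$ are fixed smooth functions of compact support. The depth is $h=1+\delta^2\eta(\delta x)$ with $\eta=\eta_+-\eta_-$. The local control parameter is
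\[
\epsilon(x)=Rh^3/R_c-1=\delta^2(3\eta-2)+O(\delta^4),
\]
so the layer is subcritical far away.

A radial ramp has $\eta_+=0$ and a radial $\eta$ that is constant in the bulk. If that constant exceeds $2/3$, then $\epsilon_0$ is positive and of order $\delta^2$. The bulk radius and the ramp width are both of order $\epsilon_0^{-1/2}$. This is the nonadiabatic, near threshold regime of Ref.~\cite{PCF}. Our unit of length is the outer depth. Using the bulk depth instead changes wavenumbers by $O(\delta^2)$.

The steady Boussinesq equations are
\begin{equation}
\sigma^{-1}u\cdot\nabla u=-\nabla p+RT\hat z+\nabla^2u,\qquad
u\cdot\nabla T=\nabla^2T,\qquad \nabla\cdot u=0,
\end{equation}
with $u=0$ and $T=\mp\frac12$ at $z=z_\pm$.

\subsection{Large Scale Counterflow}

Put $\bar z=(z_++z_-)/2$ and $s=(z-\bar z)/h$, and write $T=-s+\theta/\lambda$. After $Rhs^2/2$ is absorbed in the pressure, the weak form of the equations is
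\begin{align}
\int\big[\nabla u:\nabla\tilde u+\nabla\theta\cdot\nabla\tilde\theta
&-\lambda\theta\tilde u_z-\lambda\tilde\theta\,u\cdot\nabla s
+\sigma^{-1}(u\cdot\nabla u)\cdot\tilde u+\tilde\theta\,u\cdot\nabla\theta\big]\,dx\,dz \nonumber\\
&=-\int\big[R\,(s\np\bar z+\tfrac12s^2\np h)\cdot\tilde u_\perp+\lambda\tilde\theta\,\nabla^2s\big]\,dx\,dz. \label{eq:weak0}
\end{align}
A \emph{steady state} is a pair $(u,\theta)\in H^1_0$ with $\nabla\cdot u=0$ that satisfies Eq.~(\ref{eq:weak0}) for all pairs $(\tilde u,\tilde\theta)$ of the same kind. Thus the disturbance has finite energy and dissipation, but it is not assumed small. The first term on the right is the horizontal buoyancy gradient that drives the counterflow~\cite{Walton}. The counterflow is part of the unknown $u$.

We pass to the flat layer $\mathbb{R}^2\times(-\frac12,\frac12)$ with coordinates $(x,s)$, and set
\[
v_\perp=hu_\perp,\qquad v_3=u_z-(\np\bar z+s\np h)\cdot u_\perp,\qquad V=(v_\perp,v_3,\theta).
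\]
Then $v$ is divergence free in $(x,s)$, and $h\,u\cdot\nabla=v\cdot\nabla_{x,s}$. Let $\cH$ be the space of $V\in H^1_0$ with divergence free $v$. From now on all derivatives and integrals refer to the flat layer, $\|\cdot\|$ is the $L^2$ norm, and $\lesssim$ hides constants that are independent of $\delta$ and of the solution. Equation~(\ref{eq:weak0}) becomes
\begin{equation}
q(V,\tV)+\delta^2c(V,\tV)+e(V,\tV)+\cN(V,V,\tV)+\cN_1(V,V,\tV)=\langle\cF,\tV\rangle
\qquad(\tV\in\cH). \label{eq:weak}
\end{equation}
The forms belonging to the uniform layer are
\begin{gather*}
c(V,\tV)=\lambda_c\int(v_3\tilde\theta+\theta\tilde v_3),\qquad
q(V,\tV)=\int\nabla V:\nabla\tV-c(V,\tV),\\
\cN(V^1,V^2,V^3)=\int\sigma^{-1}(v^1\cdot\nabla v^2)\cdot v^3+(v^1\cdot\nabla\theta^2)\,\theta^3 .
\end{gather*}
On $\cH$ the form $\cN$ is antisymmetric in its last two arguments.

The terms $e$, $\cN_1$ and $\cF$ come from the ramp. They are supported in the part $\cD$ of the layer lying over a disk of radius $O(1/\delta)$. Since $h-1=O(\delta^2)$ and each horizontal derivative of $z_\pm$ gains a factor $\delta$,
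\begin{gather}
e(V,\tV)=\delta^2\int\eta(\delta x)\,e_0+O\big(\delta^3\|V\|_{H^1(\cD)}\|\tV\|_{H^1(\cD)}\big), \label{eq:e}\\
|\cN_1(V,V,\tV)|\lesssim\delta^2\int|V|\,(|V|+|\nabla V|)\,|\tV|,\qquad
\|\cF\|\lesssim\delta^2,\qquad \|\np\cF\|\lesssim\delta^3, \label{eq:F}
\end{gather}
where
\[
e_0=\np v_3\cdot\np\tilde v_3+\np\theta\cdot\np\tilde\theta-\np v_\perp:\np\tilde v_\perp
-3\partial_sv_\perp\cdot\partial_s\tilde v_\perp-\partial_sv_3\,\partial_s\tilde v_3
-\partial_s\theta\,\partial_s\tilde\theta-\lambda_c\theta\tilde v_3 .
\]
Advection conserves energy in the original variables, so $(\cN+\cN_1)(V,V,V)=0$.

\subsection{Mean Flow}

The mean flow is the depth integrated velocity
\[
U(x)=\int u_\perp\,dz=\int v_\perp\,ds .
\]
For slowly distorted rolls it is described by the Cross-Newell equation~\cite{CN,SZ}, on which Ref.~\cite{PCF} is based. We do not use that approximation. A bound on $U$ will follow from Eq.~(\ref{eq:weak}).

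\section{Wavenumber Selection}

We measure wavenumbers by the Fourier method used in experiment~\cite{Morris}. Let
\[
\psi(x)=h^{-1}\int T\,dz=\lambda^{-1}\int\theta\,ds
\]
be the depth averaged temperature. Choose a window $w$, a smooth real function on $\mathbb{R}^2$ that is bounded together with each of its derivatives. Choose also a smooth angular filter $\omega(\hat K)=\omega(-\hat K)\ge0$, where $\hat K=K/|K|$. The structure factor, its power and its mean wavenumber are
\begin{equation}
\Sigma(K)=\frac{\omega(\hat K)}{(2\pi)^2}\left|\int e^{-iK\cdot x}w(\delta x)\psi(x)\,dx\right|^2,\qquad
P=\int\Sigma\,dK,\qquad \bar k=\frac1P\int|K|\,\Sigma\,dK .
\end{equation}
The choice $w=\omega=1$ gives the mean over the whole cell. A localized $w$ gives a local wavenumber, and $\omega$ picks out one family of rolls. If $\psi$ has the usual amplitude, of order $\delta$, over a fixed fraction of the cell inside the window, then $P$ is of order one. We then call the convection \emph{developed} there.

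\begin{theorem}
Fix $\sigma>0$ and $\eta_\pm$. There is $\delta_0>0$, and for each $w$ and $\omega$ a constant $C$, such that for $\delta<\delta_0$ every steady state satisfies
\begin{equation}
P\,|\bar k-k_c|\le C\delta M_0,\qquad \|U\|\le C\delta M_0,\qquad
M_0=\min\big\{\delta^{1/2},\ \delta+\|(u,\theta)\|_\infty\big\}. \label{eq:main}
\end{equation}
\end{theorem}

For developed convection and $\epsilon_0$ of order $\delta^2$, this gives $\bar k=k_c+O(\epsilon_0^{3/4})$ with no further hypothesis. If the amplitude is everywhere $O(\epsilon_0^{1/2})$, it gives $\bar k=k_c+O(\epsilon_0)$.

\section{Analytical Development}

\subsection{The Critical Mode}

Write $k=k_c$ and $D=-i\np$. The horizontal Fourier transform splits $q$ into Hermitian forms $q_K$ on spaces $\cH_K$ of functions of $s$. We take the following facts from the classical linear theory for rigid plates~\cite{RH,Chandra,CH}. They express that the neutral curve has a single, nondegenerate minimum, which is known from the numerical solution of its explicit characteristic equation.

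\medskip\noindent\textbf{(L)}
\emph{The form $q_K$ is nonnegative, and is degenerate only for $|K|=k$. Near this circle its lowest eigenvalue $\mu(|K|)$ is simple, with $\mu(k)=\mu'(k)=0<\mu''(k)$. The normalized eigenvector is $E(K)=(iKW_K'/K^2,W_K,\Theta_K)$, with real profiles that are even in $s$. On the circle the profiles $W,\Theta$ are positive for $|s|<\frac12$.}
\medskip

Primes on profiles denote $\partial_s$. The critical profiles satisfy
\begin{equation}
(\partial_s^2-k^2)^2W=\lambda_ck^2\Theta,\qquad (k^2-\partial_s^2)\Theta=\lambda_cW,\qquad
W=W'=\Theta=0\ \text{ at } s=\pm\tfrac12. \label{eq:lin}
\end{equation}
Call a field \emph{even} if $v_\perp$ is even in $s$ while $v_3$ and $\theta$ are odd. Call it \emph{odd} in the opposite case. The mode $E$ is an odd field. The form $q$ does not couple the two types. The form $\cN$ vanishes on three fields of pure type when one or all three of them are odd.

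Choose smooth radial cutoffs $0\le\chi,\chi_1\le1$, supported in a thin annulus where (L) applies, with $\chi=1$ near the circle and $\chi_1=1$ on the support of $\chi$. Choose a smooth real radial function $n(K)$ that vanishes only on the circle, is constant for large $K$, and satisfies $n^2=\mu$ on the annulus and $n'(k)>0$.

A function $b(x)$ is \emph{band limited} if $\hat b$ is supported in the support of $\chi$. For such $b$ we write $Eb=E(D)b\in\cH$ and $\rho_b=n(D)b$. Let $A(K)$ be the component of $\hat V(K)$ along $E(K)$, and define
\begin{equation}
\hat a=\chi A,\qquad V=Ea+S,\qquad \rho=n(D)a,\qquad M=\delta+\|a\|_\infty .
\end{equation}
The real field $a$ is the pattern, and $\rho$ measures its departure from the critical wavenumber.

Away from the circle $q_K$ is uniformly coercive in $H^1$. For large $K$ this is clear, and for small $K$ it follows from $\|v_3\|\lesssim|K|\,\|v_\perp\|$. Near the circle $q_K$ is coercive on the complement of $E(K)$. The component of $S$ along $E$ is $(1-\chi)A$, which vanishes near the circle. Hence
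\begin{equation}
q(V,V)\gtrsim\|\rho\|^2+\|S\|_{H^1}^2 . \label{eq:coer}
\end{equation}

Call a Fourier multiplier \emph{tame} if its symbol is a constant plus a smooth function of compact support. It may depend smoothly on $s$. Apart from the constant, its kernel decays rapidly, so it is bounded on every $L^p$. On band limited functions $E(D)$ and its derivatives act as tame multipliers. They are bounded pointwise by a multiple of $b^*=|b|*\langle x\rangle^{-8}$, where $\langle x\rangle=(1+|x|^2)^{1/2}$.

A symbol that vanishes on the circle is divisible by $n$. With $H=\np^2+k^2$ and
\[
E_0b=(k^{-2}W'\np b,\ Wb,\ \Theta b),
\]
it follows that $Hb$ and $Eb-E_0b$, and their derivatives, are $O(\rho_b^*)$.

\subsection{Interaction of Two Critical Modes}

Let $t=1-K^2/(2k^2)$, and define the even field $\cB(K)=(iKB_\perp,B_3,B_\theta)$ by
\[
B_\perp=\frac{tW'^2+WW''}{2\sigma k^2},\qquad B_3=\frac{(1+t)WW'}{\sigma},\qquad B_\theta=tW'\Theta+W\Theta' .
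\]

\begin{lemma}\label{lem:triad}
Let $a,b$ be real and band limited, and put $\cT=a^*\rho_b^*+\rho_a^*b^*$. For $\tV\in\cH$,
\begin{align}
\cN(Ea,Eb,\tV)&=\langle\cB(D)(ab),\tV\rangle+\int J_1\cdot\tilde v_\perp+O\Big(\int\cT|\tV|\Big), \label{eq:tri1}\\
\cN(\tV,Ea,Eb)&=\int J_2\cdot\tilde v_\perp+O\Big(\int\cT|\tV|\Big). \label{eq:tri2}
\end{align}
The horizontal fields $J_1,J_2$ vanish for $a=b$ and satisfy $|\np\cdot J_i|\lesssim\cT$.
\end{lemma}

\begin{proof}
With summation over the horizontal index $l$, set
\[
j_0=a\np b-b\np a,\qquad j_1=\partial_la\,\np\partial_lb-\partial_lb\,\np\partial_la .
\]
Their divergences are $aHb-bHa$ and $\np a\cdot\np Hb-\np b\cdot\np Ha$. Both are $O(\cT)$.

Replacing $E$ by $E_0$ costs $O(\int\cT|\tV|)$. The derivative of $E_0b$ along the velocity of $E_0a$ has the horizontal, vertical and thermal components
\begin{gather*}
\frac{W'^2}{2k^4}\big[\np(\np a\cdot\np b)+j_1\big]+\frac{WW''}{2k^2}\big[\np(ab)+j_0\big],\\
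WW'\big(k^{-2}\np a\cdot\np b+ab\big),\qquad k^{-2}W'\Theta\,\np a\cdot\np b+W\Theta'ab .
\end{gather*}
Insert the identity
\[
\np a\cdot\np b=(k^2+\tfrac12\np^2)(ab)-\tfrac12(aHb+bHa).
\]
This gives Eq.~(\ref{eq:tri1}) with $J_1=(k^2WW''j_0+W'^2j_1)/(2\sigma k^4)$.

For Eq.~(\ref{eq:tri2}), first write the left side as $\frac12[\cN(\tV,Ea,Eb)-\cN(\tV,Eb,Ea)]$, and then replace $E$ by $E_0$. The terms containing $\tilde v_3$ cancel, because $E_0a$ and $E_0b$ have the same vertical profiles. What remains is
\[
J_2=-\tfrac12\big[(\sigma^{-1}W^2+\Theta^2)j_0+\sigma^{-1}k^{-4}W'^2j_1\big]. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:Z}
There is an even field $Z(K)=(iKF',K^2F,G)\in\cH_K$, with real profiles $F,G$ that are smooth in $K^2\ge0$, such that $q_K(Z,\cdot)=-\langle\cB(K),\cdot\rangle$. The function $g(K)=q_K(Z,Z)$ is smooth, radial and strictly positive.
\end{lemma}

\begin{proof}
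Both sides of the required identity vanish on odd fields and on horizontal velocities perpendicular to $K$. On the remaining fields it is equivalent to
\[
(\partial_s^2-K^2)^2F-\lambda_cG=B_\perp'-B_3,\qquad (K^2-\partial_s^2)G-\lambda_cK^2F=-B_\theta,
\]
for odd functions $F,G$ with $F=F'=G=0$ at the plates. For $K\ne0$ this problem is uniquely solvable, since $q_K$ is positive definite on even fields. For $K=0$ it is triangular and again uniquely solvable. Its coefficients are polynomials in $K^2$, so the solution is smooth.

To prove $g>0$ it suffices to show that $B_\theta\not\equiv0$. Let $y$ be the distance from a plate. By Eq.~(\ref{eq:lin}) and Hopf's lemma,
\[
\Theta=\beta\,[\,y+k^2y^3/6+O(y^4)\,],\qquad \beta>0 .
\]
Also $W''\ne0$ at the plates. Otherwise $(\partial_s^2-k^2)W$ would vanish there and be negative inside, and Hopf's lemma would give $W'\neq0$ at the plates.

If $B_\theta\equiv0$, then $\Theta$ is a multiple of $W^{-t}$. Comparing orders of vanishing gives $t=-\frac12$, so $W=\kappa\Theta^2$ with $\kappa>0$. But then $(\partial_s^2-k^2)^2W=4\kappa\beta^2k^2\ne0$ at $y=0$, contrary to Eq.~(\ref{eq:lin}).
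\end{proof}

These symbols will act only on products of two band limited functions, whose transforms lie in a fixed disk. We modify them outside that disk so that they are tame and $\inf g>0$. From now on $Z$ denotes the field $Z(D)a^2\in\cH$. It has two properties that matter: it carries no mean flow, and its horizontal velocity is a gradient $\np\xi$, with $\xi=F'(D)a^2$.

\subsection{Bounds for Every Steady State}

\begin{lemma}\label{lem:apriori}
For small $\delta$ every steady state satisfies
\begin{equation}
\|V\|_{H^1}\lesssim1,\qquad \|\rho\|+\|S\|_{H^1}+\|a^2\|\lesssim\delta,\qquad
M\lesssim\delta^{1/2},\qquad \|S-Z\|_{H^1}\lesssim\delta M . \label{eq:apriori}
\end{equation}
\end{lemma}

\begin{proof}
Put $\Gamma=1+\|V\|_{H^1}$. Taking $\tV=V$ in Eq.~(\ref{eq:weak}) gives
\begin{equation}
(1-\delta^2)\,q(V,V)+\delta^2\|\nabla V\|^2\lesssim\delta^2\big(1+\|V\|^2_{H^1(\cD)}\big). \label{eq:energy}
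\end{equation}
By Eq.~(\ref{eq:coer}), $\|\rho\|+\|S\|_{H^1}\lesssim\delta\Gamma$. The function $\chi_1/(\delta+|n|)$ has $L^2$ norm $O(\delta^{-1/2})$. The Cauchy-Schwarz inequality applied to $\int|\hat a|$ therefore gives
\[
\|a\|_\infty\lesssim\delta^{-1/2}(\delta\|a\|+\|\rho\|),\qquad\text{so}\qquad M\lesssim\delta^{1/2}\Gamma .
\]

The embedding $H^1\subset L^4$ yields
\begin{align}
|\cN(V,V,\tV)-\cN(Ea,Ea,\tV)|&\lesssim(M+\|S\|_{H^1})\|S\|_{H^1}\|\tV\|_{H^1},\nonumber\\
|\cN_1(V,V,\tV)|&\lesssim\delta^2(M\Gamma+\|S\|_{H^1}^2)\|\tV\|_{H^1}. \label{eq:N1}
\end{align}
By Eq.~(\ref{eq:tri1}) with $b=a$ and Lemma~\ref{lem:Z},
\[
\cN(Ea,Ea,\tV)=-q(Z,\tV)+O(M\|\rho\|\,\|\tV\|).
\]
Equation~(\ref{eq:weak}) now gives
\[
|q(V-Z,\tV)|\lesssim(\delta M\Gamma+\delta^2\Gamma^2)\|\tV\|_{H^1}.
\]

Take $\tV=S'\equiv S-Z$, so that $V-Z=Ea+S'$. Since $Z$ is even, the component of $S'$ along $E$ is still $(1-\chi)A$. Thus $q(S',S')\gtrsim\|S'\|_{H^1}^2$. Moreover $q(Ea,S')$ is the integral of $\mu\chi(1-\chi)|A|^2\ge0$. Hence
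\[
\|S'\|_{H^1}\lesssim\delta M\Gamma+\delta^2\Gamma^2\lesssim\delta^{3/2}\Gamma^2 .
\]
Because $\inf g>0$,
\[
\|a^2\|\lesssim q(Z,Z)^{1/2}\lesssim\|S\|_{H^1}+\|S'\|_{H^1}\lesssim\delta\Gamma+\delta^{3/2}\Gamma^2 .
\]

Finally, $\cD$ has volume $O(\delta^{-2})$, so H\"older's inequality gives $\|Ea\|^2_{H^1(\cD)}\lesssim\delta^{-1}\|a\|_4^2=\delta^{-1}\|a^2\|$. Equation~(\ref{eq:energy}) then yields
\[
\Gamma^2\lesssim1+\delta^{-1}\|a^2\|+\delta^2\Gamma^2\lesssim1+\Gamma+\delta^{1/2}\Gamma^2 .
\]
For small $\delta$ this forces $\Gamma\lesssim1$, and all the claims follow.
\end{proof}

\subsection{A Closed Equation for the Pattern}

For functions of $x$ let $\langle f_1,f_2\rangle=\int f_1f_2\,dx$, without complex conjugation. Write $\eta$ for $\eta(\delta x)$, and put $\|b\|_\delta=\delta\|b\|+\|n(D)b\|$.

\begin{lemma}\label{lem:reduced}
There are constants $c_0>0$ and $c_1$ such that, for every $b\in L^2\cap L^\infty$,
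\begin{equation}
\Big|\big\langle n(D)^2a+\delta^2(c_0-c_1\eta)a+a\,g(D)a^2,\ b\big\rangle\Big|
\lesssim\delta M\big(\|b\|_\delta+\|a^*b^*\|\big)+\delta\|\rho^*b^*\| . \label{eq:reduced}
\end{equation}
\end{lemma}

\begin{proof}
We may take $b$ real. Put $b_1=\chi(D)b$, so that $b_1^*\lesssim b^*$, and test Eq.~(\ref{eq:weak}) with $Eb_1$. We use Lemma~\ref{lem:apriori} and $M\ge\delta$ throughout.

\emph{Linear and ramp terms.} The term $q(V,Eb_1)$ equals $\langle n(D)^2a,b\rangle$ exactly. In $\delta^2c+e$ we replace $V$ by $E_0a$ and $Eb_1$ by $E_0b_1$, at a cost $O(\delta^2\|b\|_\delta)$. The form $c$ then gives $c_0\langle a,b_1\rangle$, with $c_0=2\lambda_c\int W\Theta\,ds>0$.

The depth integral of $e_0$ is a fixed linear combination of $ab_1$, $\np a\cdot\np b_1$ and $\np\np a:\np\np b_1$. Move the derivatives from $b_1$ onto $\eta$ and $a$, and use $\np^2a=-k^2a+Ha$. The result is
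\[
e(V,Eb_1)=-\delta^2c_1\langle\eta a,b_1\rangle+O(\delta^2\|b\|_\delta).
\]
Since $\hat b_1$ vanishes near $K=0$, the counterflow forcing is $O(\|\np\cF\|\,\|b\|)=O(\delta^3\|b\|)$. By Eq.~(\ref{eq:N1}), the term $\cN_1$ is $O(\delta^2M\|b\|)$.

\emph{Advection.} Write $V=Ea+Z+S'$. By parity, $\cN(Ea,Ea,Eb_1)=\cN(Z,Z,Eb_1)=0$. The two terms that pair $S'$ with $Ea$ are $O(\delta M\|a^*b^*\|)$. These include the advection of the pattern by the mean flow. The other terms containing $S'$ are $O(\delta^2M\|b\|)$.

There remains
\[
\cN(Z,Ea,Eb_1)-\cN(Ea,Eb_1,Z),
\]
to which we apply Lemma~\ref{lem:triad}. The horizontal velocity of $Z$ is a gradient, so $\int J_i\cdot\np\xi=-\int\xi\,\np\cdot J_i$. As $\|\xi\|+\|Z\|\lesssim\delta$, the expression equals
\[
-\langle\cB(D)(ab_1),Z\rangle+O(\delta\|\cT\|)
=\langle g(D)a^2,ab_1\rangle+O\big(\delta M\|n(D)b\|+\delta\|\rho^*b^*\|\big).
\]

It remains to replace $b_1$ by $b$ in the terms containing $c_0$, $c_1$ and $g$. This costs $O(\delta M\|n(D)b\|)$, because $\|b-b_1\|\lesssim\|n(D)b\|$ and $\|a\,g(D)a^2\|\lesssim\delta M$.
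\end{proof}

\subsection{Decay in the Subcritical Layer}

For $0<\gamma\le1$ define the bounded weight
\[
\phi(x)=\min\{e^{\gamma\delta|x|},\,1/M\}.
\]
It satisfies $\phi\ge1$ and $|\np\phi|\le\gamma\delta\phi$. It also satisfies $\phi(x)\lesssim\langle x-x'\rangle\phi(x')$. Indeed, the ratio $\phi(x)/\phi(x')$ is at most $e$ when $|x-x'|\le1/\delta$, and it never exceeds $1/M\le1/\delta$.

Young's inequality and Taylor's formula, applied to the kernel of a tame multiplier $Y$, then give two rules. They hold for $|r|,|r'|\le2$, with constants independent of $\gamma$.
\begin{itemize}
\item[(i)] $\|\phi^rYb\|_p+\|\phi^rb^*\|_p\lesssim\|\phi^rb\|_p$ for $1\le p\le\infty$.
\item[(ii)] If $|\np f|\le\delta\phi^r$, then $\|\phi^{r'}[Y,f]b\|\lesssim\delta\|\phi^{r+r'}b\|$. If also $|\np\np f|\le\delta^2\phi^r$, then $[Y,f]=-i\np f\cdot(\nabla_KY)(D)$ up to an error that obeys the same bound with $\delta^2$ in place of $\delta$.
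\end{itemize}
By (i) and H\"older's inequality, the right side of Eq.~(\ref{eq:reduced}) is at most a constant times
\begin{equation}
\delta M\big(\|b\|_\delta+\|\phi^{1/2}a\|_4\|\phi^{-1/2}b\|_4\big)+\delta\|\phi\rho\|\,\|b/\phi\|_\infty . \label{eq:rem}
\end{equation}

\begin{lemma}\label{lem:decay}
If $\gamma$ is a sufficiently small constant, then
\[
\cE\equiv\delta\|\phi a\|+\|\phi\rho\|+\|\phi a^2\|\lesssim\delta .
\]
\end{lemma}

\begin{proof}
Take $b=\phi^2a$ in Lemma~\ref{lem:reduced}. By (ii),
\begin{align*}
\langle n(D)^2a,b\rangle&\ge\|\phi\rho\|^2-C\gamma\delta\|\phi\rho\|\,\|\phi a\|,\\
\langle a\,g(D)a^2,b\rangle&\ge(\inf g-C\delta)\|\phi a^2\|^2 .
\end{align*}
The middle term is $c_0\delta^2\|\phi a\|^2+O(\delta^2)$, since $\phi=O(1)$ on the support of $\eta$. For small $\gamma$ and $\delta$, the sum of the three terms is at least $\cE^2/C-C\delta^2$.

Now use $\phi\le1/M$. It gives $\|b\|_\delta\lesssim\cE/M$, $\|\phi^{1/2}a\|_4\|\phi^{-1/2}b\|_4\le\cE/M$ and $\|b/\phi\|_\infty\le1$. The quantity (\ref{eq:rem}) is therefore $O(\delta\cE)$. Thus $\cE^2\lesssim\delta^2+\delta\cE$.
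\end{proof}

We fix such a $\gamma$.

\subsection{Conservation of the Phase Current Along Rays}

Let $\vartheta$ be the polar angle of $K$, and let $Y_m$ be the multiplier with symbol $\chi_1e^{im\vartheta}$. Rules (i) and (ii) hold for $Y_m$ with constants that grow like a fixed power of $1+|m|$. For odd $m$ the symbol is odd in $K$. Hence $Y_m$ is antisymmetric for $\langle\cdot,\cdot\rangle$, and
\begin{equation}
2\langle b,fY_mb\rangle=\langle b,[f,Y_m]b\rangle . \label{eq:anti}
\end{equation}

Four wavevectors on the critical circle that add to zero form two opposite pairs. Every odd function of direction therefore sums to zero over them. We need a quantitative form of this fact.

\begin{lemma}\label{lem:alg}
Let $p_m=z_1^m+z_2^m+z_3^m+z_4^m$. For odd $m$,
\[
p_m=Q_m^+p_1+Q_m^-p_{-1},
\]
where $Q_m^\pm$ are Laurent polynomials in $z_1,\dots,z_4$. Their exponents are $O(|m|)$, and the moduli of their coefficients sum to $O(|m|^3)$.
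\end{lemma}

\begin{proof}
Replacing $z_j$ by $1/z_j$ if necessary, assume $m>0$. Let $\mathsf e_1,\dots,\mathsf e_4$ be the elementary symmetric polynomials. Then $\prod_j(1\pm z_j\tau)=\Pi_e\pm\Pi_o$, with $\Pi_e=1+\mathsf e_2\tau^2+\mathsf e_4\tau^4$ and $\Pi_o=\mathsf e_1\tau+\mathsf e_3\tau^3$. Logarithmic differentiation gives
\[
\sum_{m=1,3,\dots}p_m\tau^m=\frac\tau2\frac{d}{d\tau}\log\frac{\Pi_e+\Pi_o}{\Pi_e-\Pi_o}
=\frac{\tau(\Pi_e\,\partial_\tau\Pi_o-\Pi_o\,\partial_\tau\Pi_e)}{\prod_j(1-z_j^2\tau^2)} .
\]
The numerator is a fixed polynomial, linear and homogeneous in $\mathsf e_1=p_1$ and $\mathsf e_3=\mathsf e_4p_{-1}$. The coefficient of $\tau^{2l}$ in the reciprocal of the denominator is a sum of $\binom{l+3}{3}$ monomials of degree $2l$.
\end{proof}

\begin{lemma}\label{lem:ray}
Let $m$ be odd. Let $f(X)$ be smooth, and suppose that $f$ and its first two derivatives, evaluated at $X=\delta x$, are bounded by $\phi(x)$. Then, with an absolute exponent $\ell$,
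\begin{equation}
\big|\big\langle\rho,\ (\nabla_Xf)(\delta x)\cdot(\hat KY_m)(D)\,a\big\rangle\big|\lesssim|m|^\ell\,\delta M . \label{eq:ray}
\end{equation}
\end{lemma}

\begin{proof}
We suppress fixed powers of $|m|$ and write $f$ for $f(\delta x)$. Take $b=fY_ma$ in Lemma~\ref{lem:reduced}. By Lemma~\ref{lem:decay} and rules (i) and (ii),
\[
\|b\|_\delta\lesssim\delta,\qquad \|\phi^{-1/2}b\|_4\lesssim\|\phi^{1/2}a\|_4\lesssim\delta^{1/2},\qquad \|b/\phi\|_\infty\lesssim M .
\]
The quantity (\ref{eq:rem}) is therefore $O(\delta^2M)$. We evaluate the three terms on the left of Eq.~(\ref{eq:reduced}) to this accuracy.

\emph{First term.} It equals $\langle\rho,fY_m\rho\rangle+\langle\rho,[n,f]Y_ma\rangle$. By Eq.~(\ref{eq:anti}) the first part is $O(\delta^3)$. In the second part apply (ii), and note that $\nabla_Kn-n'(k)\hat K$ vanishes on the circle. This gives
\[
\langle n(D)^2a,b\rangle=-i\delta\,n'(k)\big\langle\rho,\ \nabla_Xf\cdot(\hat KY_m)(D)a\big\rangle+O(\delta^3).
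\]

\emph{Second term.} Equation~(\ref{eq:anti}), with $(c_0-c_1\eta)f$ in place of $f$, shows that it is $O(\delta^3)$.

\emph{Third term.} For a monomial $z^\nu=z_1^{\nu_1}\cdots z_4^{\nu_4}$ put $a_j=Y_{\nu_j}a$ and
\[
I[z^\nu]=\int f\,\big[g(D)(a_1a_2)\big]\,a_3a_4\,dx ,
\]
and extend $I$ linearly to Laurent polynomials. The third term is $I[z_3^m]=I[z_4^m]$. It differs from $I[z_1^m]=I[z_2^m]$ by a term containing the commutator $[g,f]$. That term is $O(\delta\|a\|_4^2\|\phi^{1/2}a\|_4^2)=O(\delta^3)$. Thus the third term is $\frac14I[p_m]+O(\delta^3)$.

By Lemma~\ref{lem:alg} it suffices to bound $I[z^\nu p_{\pm1}]$. On band limited functions,
\[
kY_{\pm1}=(D_1\pm iD_2)-(|D|-k)Y_{\pm1}.
\]
Summed over the four factors, the operator $D_1\pm iD_2$ differentiates the whole product $[g(D)(a_1a_2)]a_3a_4$. An integration by parts moves it onto $f$, and the result is $O(\delta\|a\|_4^2\|\phi^{1/2}a\|_4^2)=O(\delta^3)$.

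The operator $(|D|-k)Y_{\pm1}$ replaces one factor by a tame multiplier applied to $\rho$. Assign the weight $\phi$ to the pair containing that factor. This pair has weighted $L^2$ norm $O(M\|\phi\rho\|)=O(\delta M)$. The other pair has $L^2$ norm $O(\|a\|_4^2)=O(\delta)$. So the third term is $O(\delta^2M)$.

Dividing the resulting estimate by $\delta\,n'(k)$ gives Eq.~(\ref{eq:ray}).
\end{proof}

The correlation of $\rho$ with $a$ at position $X$ and orientation $\hat K$ is the phase current. For ordinary rolls it is proportional to the squared amplitude times the local value of $|K|-k$. Lemma~\ref{lem:ray} says, in weak form, that this current is constant along straight lines in the direction $\hat K$.

\subsection{Proof of the Theorem}

\emph{The current vanishes.} Define
\[
\Lambda(X,\hat K)=\omega(\hat K)\int_0^{X\cdot\hat K}w(X-\tau\hat K)^2\,d\tau .
\]
This function is odd in $\hat K$, and $\hat K\cdot\nabla_X\Lambda=w^2\omega$. Each of its derivatives of order $j$ in $\vartheta$, and of order at most two in $X$, is $O(\langle X\rangle^{j+1})$. Hence $\Lambda=\sum_{m\ \rm odd}\Lambda_m(X)e^{im\vartheta}$, where $\Lambda_m$ and its first two derivatives are $O(|m|^{-j}\langle X\rangle^{j+1})$. We fix $j$ larger, by at least two, than all the fixed powers of $|m|$ met above.

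Let $X_*=\gamma^{-1}\log(1/M)$. Let $\zeta(X)$ be a cutoff with uniformly bounded derivatives, equal to one for $|X|\le X_*$ and to zero for $|X|\ge X_*+1$. On its support $\langle X\rangle^{j+1}\lesssim\phi$. We may therefore apply Lemma~\ref{lem:ray} to multiples of $\zeta\Lambda_m$ and sum over $m$. The symbol obtained is
\[
\hat K\cdot\nabla_X(\zeta\Lambda)=w^2\omega+\Xi,\qquad \Xi=(\zeta-1)w^2\omega+\Lambda\,\hat K\cdot\nabla_X\zeta .
\]
The angular Fourier coefficients $\Xi_l(X)$ are supported in $|X|\ge X_*$, where $\phi=1/M$. They satisfy
\[
|\Xi_l|\lesssim(1+|l|)^{-j}M^{-1}=(1+|l|)^{-j}M\phi^2 .
\]
Their total contribution is $O(M\|\phi\rho\|\,\|\phi a\|)=O(\delta M)$. Writing $w$ for $w(\delta x)$, we conclude that
\begin{equation}
\big|\langle\rho,\ w^2\,\omega(D)a\rangle\big|\lesssim\delta M . \label{eq:current}
\end{equation}

\emph{Relation to the structure factor.} By Lemma~\ref{lem:apriori}, $\psi=c_2a+O(\delta)$ in $H^1$, with $c_2=\lambda^{-1}\int\Theta\,ds$. Put $a_w=\chi_1(D)(wa)$. Rule (ii) gives $w\psi=c_2a_w+O(\delta)$ in $H^1$, and $\|n(D)a_w\|\lesssim\delta$. Therefore
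\[
P(\bar k-k)=\big\langle w\psi,(|D|-k)\omega(D)\,w\psi\big\rangle=c_2^2\langle wa,\Omega(D)wa\rangle+O(\delta^2),
\]
where $\Omega=(|K|-k)\,\omega\chi_1^2$. The kernel $\check\Omega$ of this multiplier is even and decays rapidly, so
\[
\langle wa,\Omega(D)wa\rangle-\langle w^2a,\Omega(D)a\rangle
=-\tfrac12\iint\check\Omega(x-x')\,[w(\delta x)-w(\delta x')]^2a(x)a(x')\,dx\,dx'=O(\delta^2).
\]
Next, $\Omega-\omega\chi_1^2n/n'(k)$ is $n^2$ times a tame symbol. It contributes $O(\|n(D)(w^2a)\|\,\|\rho\|)=O(\delta^2)$. Commuting $\omega\chi_1^2$ with $w^2$ costs $O(\delta\|\rho\|)=O(\delta^2)$. Thus
\[
P(\bar k-k)=\frac{c_2^2}{n'(k)}\langle\rho,\ w^2\omega(D)a\rangle+O(\delta^2)=O(\delta M),
\]
by Eq.~(\ref{eq:current}).

\emph{Mean flow.} Neither $Ea$ nor $Z$ carries a depth integrated flux, because $W_K$ and $F$ vanish at the plates. Hence $\|U\|\lesssim\|S-Z\|\lesssim\delta M$.

Finally, $a$ is obtained from $V$ by a tame multiplier and an integration over $s$, so $\|a\|_\infty\lesssim\|(u,\theta)\|_\infty$. Together with Lemma~\ref{lem:apriori}, this gives $M\lesssim M_0$ and proves Eq.~(\ref{eq:main}). \qed

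\section{Discussion}

The theorem extends the statement $\tilde k_c=k_c$ of Eq.~(\ref{eq:ks}) from parallel rolls on a straight ramp to all steady patterns inside a closed ramp of any shape. For amplitudes of the usual size the deviation is $O(\epsilon_0)$. This is the order of the term $\alpha\epsilon_0$, so no better order should be expected in general. The unconditional exponent $3/4$ allows for amplitudes as large as $\epsilon_0^{1/4}$, the size expected at the focus of a target pattern. We do not claim that this exponent is optimal.

The window is arbitrary, so expansion of the rolls in one part of the cell cannot be hidden by compression in another. The Eckhaus boundary lies at a distance of order $\epsilon_0^{1/2}$ from $k_c$. As $\delta\to0$, the wavenumber measured in any fixed window with developed convection occupies a vanishing fraction of the stable band. The same holds for each family of rolls in a cellular pattern or on either side of a grain boundary. More generally, Eq.~(\ref{eq:main}) improves on the width of the band whenever $P\gg\delta^{1/2}$.

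The proof also explains why the two large scale flows have little effect near threshold. The force that drives the counterflow has $L^2$ norm $O(\delta^2)$, and its projection on the critical modes is smaller still. The Reynolds stress of critical modes drives no mean flow at leading order, whatever their orientations. A mean flow arises only through the detuning $\rho$ and through higher order terms. For amplitudes $O(\epsilon_0^{1/2})$, Eq.~(\ref{eq:main}) bounds its root mean square over the cell by $O(\epsilon_0^{3/2})$. In the phase equation estimate of Ref.~\cite{PCF}, where $\Delta k$ is proportional to $Ur_0$ with $r_0$ the bulk radius, such a flow changes the wavenumber by $O(\epsilon_0)$. The roll compression found there is thus compatible with our bound.

The result has the following limits.
\begin{itemize}
\item It is asymptotic, and we have not evaluated $C$ or $\delta_0$. It gives no numerical bound for the particular cell of Ref.~\cite{Bajaj}.
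\item The ramp is smooth and opens into an unbounded subcritical layer. The experiment has a cosine ramp, whose curvature jumps at its foot, and a sidewall in the subcritical region. Lemma~\ref{lem:decay} suggests that a distant wall is unimportant, but we have not proved this.
\item It concerns steady states, and it does not assert the existence or stability of any given pattern. The time dependent states observed closest to onset are not covered.
\end{itemize}

\section{Conclusion}

We have shown from the Boussinesq equations that a closed two-dimensional ramp selects the wavenumber of every steady convection pattern near threshold. Where convection is developed, the mean and local wavenumbers are $k_c+O(\epsilon_0^{3/4})$, and they are $k_c+O(\epsilon_0)$ when the amplitude is everywhere of the usual size. The only input beyond the equations is the classical form of the neutral curve and of the critical mode.

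Paul, Cross and Fischer found evidence, for nearly straight rolls, that two particular flows do not explain the observed shift. In the limit studied here, every steady mechanism contained in the Boussinesq equations is excluded, for every planform. We have not identified the cause of the shift. It must involve something outside our hypotheses: time dependence, the sidewall or the roughness of the ramp, physics beyond the Boussinesq model with ideal plates, or parameters too far from the asymptotic regime.

\begin{thebibliography}{99}
\bibitem{CH} M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. \textbf{65}, 851 (1993).
\bibitem{KBBC} L. Kramer, E. Ben-Jacob, H. Brand, and M. C. Cross, Phys. Rev. Lett. \textbf{49}, 1891 (1982).
\bibitem{PZ} Y. Pomeau and S. Zaleski, J. Phys. Lett. (Paris) \textbf{44}, L135 (1983).
\bibitem{BC} J. C. Buell and I. Catton, J. Fluid Mech. \textbf{171}, 477 (1986).
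\bibitem{Bajaj} K. M. S. Bajaj, N. Mukolobwiez, N. Currier, and G. Ahlers, Phys. Rev. Lett. \textbf{83}, 5282 (1999).
\bibitem{PCF} M. R. Paul, M. C. Cross, and P. F. Fischer, Phys. Rev. E \textbf{66}, 046210 (2002).
\bibitem{PCCFG} M. R. Paul, K.-H. Chiam, M. C. Cross, P. F. Fischer, and H. S. Greenside, arXiv:nlin/0210066.
\bibitem{CDHS} M. C. Cross, P. G. Daniels, P. C. Hohenberg, and E. D. Siggia, Phys. Rev. Lett. \textbf{45}, 898 (1980); J. Fluid Mech. \textbf{127}, 155 (1983).
\bibitem{KE} R. Kuske and W. Eckhaus, SIAM J. Appl. Math. \textbf{57}, 112 (1997).
\bibitem{MN} B. A. Malomed and A. A. Nepomnyashchy, Europhys. Lett. \textbf{21}, 195 (1993).
\bibitem{Hoyle} R. B. Hoyle, Phys. Rev. E \textbf{51}, 310 (1995).
\bibitem{SW} A. Scheel and J. Weinburd, \emph{Wavenumber selection via spatial parameter jump}, arXiv:1709.09653.
\bibitem{MS} D. Morrissey and A. Scheel, \emph{Characterizing the effect of boundary conditions on striped phases}, arXiv:1503.07507.
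\bibitem{Goh} R. Goh, B. Krewson, N. Patel, and K. Ratcliff, \emph{Patterned fronts in the wake of a parameter ramp in the complex Ginzburg Landau equation}, arXiv:2605.24209, Sec.~1.
\bibitem{SLB} A. Schl\"uter, D. Lortz, and F. Busse, J. Fluid Mech. \textbf{23}, 129 (1965).
\bibitem{SH} J. Swift and P. C. Hohenberg, Phys. Rev. A \textbf{15}, 319 (1977).
\bibitem{Cross80} M. C. Cross, Phys. Fluids \textbf{23}, 1727 (1980).
\bibitem{Agmon} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations} (Princeton University Press, 1982).
\bibitem{Morawetz} C. S. Morawetz, Commun. Pure Appl. Math. \textbf{28}, 229 (1975).
\bibitem{ZS} V. E. Zakharov and E. I. Schulman, Physica D \textbf{1}, 192 (1980).
\bibitem{Walton} I. C. Walton, Q. J. Mech. Appl. Math. \textbf{35}, 33 (1982).
\bibitem{CN} M. C. Cross and A. C. Newell, Physica D \textbf{10}, 299 (1984).
\bibitem{SZ} E. D. Siggia and A. Zippelius, Phys. Rev. Lett. \textbf{47}, 835 (1981).
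\bibitem{Morris} S. W. Morris, E. Bodenschatz, D. S. Cannell, and G. Ahlers, Phys. Rev. Lett. \textbf{71}, 2026 (1993).
\bibitem{RH} W. H. Reid and D. L. Harris, Phys. Fluids \textbf{1}, 102 (1958).
\bibitem{Chandra} S. Chandrasekhar, \emph{Hydrodynamic and Hydromagnetic Stability} (Oxford University Press, 1961), Chap.~II.
\end{thebibliography}

\end{document}
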